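# Continuous cofinal maps on all ultrafilters, and the structure of ultrafilters Tukey below p-points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dobrinen proved that ultrafilters Tukey below a Fubini iterate of p-points have finitely generated Tukey reductions. We prove in ZFC that every ultrafilter has continuous, and hence finitely generated, Tukey reductions. We then give a tree representation of the ultrafilters Tukey below a nonmeager P-filter. It extends Dobrinen's stronger, monotone canonical form from Fubini iterates of p-points to all their Tukey predecessors, and consistently to a larger class. All these ultrafilters are basically generated, which answers a question of Dobrinen and Todorcevic.

## 1. Introduction

Filters are proper, live on countably infinite sets, and contain the cofinite sets. The only exceptions are the principal points of $\beta\omega$ and the principal ultrafilters attached to leaves below. Power sets carry the Cantor topology.

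A subset of a filter is *cofinal*, or a *base*, if every member of the filter contains one of its members. We have $\mathcal V\le_T\mathcal F$ iff there is a $\subseteq$-monotone map $\mathcal F\to\mathcal V$ with cofinal range. (The proof of [DT, Fact 6] applies to all filters.)

Following [D], an ultrafilter $\mathcal U$ on $\omega$ has *basic*, *continuous*, or *finitely generated Tukey reductions* if every monotone cofinal map $f$ from $\mathcal U$ to an ultrafilter has the corresponding property on some cofinal $\mathcal C\subseteq\mathcal U$:

- *Basic:* for some increasing sequence $(k_m)$, $f(X)\cap m$ depends only on $X\cap k_m$, for $X\in\mathcal C$.
- *Continuous:* $f\restriction\mathcal C$ is continuous.
- *Finitely generated:* for some increasing $(k_m)$ and maps $f_m:\mathcal P(k_m)\to\mathcal P(m)$, we have $f(X)=\bigcup_m f_m(X\cap k_m)$ for $X\in\mathcal C$.

The *Fubini iterates of p-points* form the least isomorphism-closed class that contains the p-points and is closed under sums $\lim_{n\to\mathcal U}\mathcal V_n$ with $\mathcal U$ a p-point.

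Call $\mathcal U$ *weakly basically generated* if it has a base $\mathcal B$ such that every sequence in $\mathcal B$ converging to a member of $\mathcal B$ has a subsequence whose intersection is in $\mathcal U$. This is the original notion of [DT, Definition 15]. As in [D], we say *basically generated* if $\mathcal B$ can also be taken closed under finite intersections.

### Previous results

- Dobrinen and Todorcevic [DT, Theorem 20] proved that p-points have basic Tukey reductions.
- Dobrinen [D, Theorem 4.4] proved that monotone cofinal maps on a Fubini iterate of p-points are given, on a cofinal set, by continuous monotone maps on subtrees of the underlying tree. For Tukey predecessors of such iterates she obtained the weaker conclusion of finitely generated reductions [D, Theorem 6.3]. Her Theorem 2.6 states that Tukey predecessors of p-points have basic, hence continuous, reductions; see Remark 2.2.
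- Raghavan [RT] showed that on a basically generated ultrafilter, a monotone cofinal map can be replaced by a possibly different finitary one. Canonical forms are also known for stable ordered-union ultrafilters [DT] and for several Ramsey-theoretic generic ultrafilters [BDR, D2, DMT].
- Todorcevic [RT, Theorem 24] proved that the Tukey predecessors of a selective ultrafilter are its Fubini powers. Analogues are known for particular p-points arising from topological Ramsey spaces [DT2, DMT].

All of these results concern ultrafilters below the maximal Tukey type. Consistently there are no such ultrafilters [CZ].

### New results

**Theorem A.** *Let $\mathcal U$ be any ultrafilter on $\omega$.*

1. *Every monotone $f:\mathcal U\to\mathcal P(\omega)$ is continuous on a cofinal set. Hence $\mathcal U$ has continuous and finitely generated Tukey reductions.*
2. *$\mathcal U$ has basic Tukey reductions iff it is a p-point.*

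Part (1) removes the hypothesis of [D, Theorem 6.3] and strengthens its conclusion. It settles Problems 7.1, 7.3 and 7.8 of [D], which ask which ultrafilters have continuous or finitely generated reductions.

The continuous map in (1) need not be monotone off the cofinal set. This is unavoidable: monotone finitary formulas allow only $\mathfrak c$ Tukey predecessors, whereas a Tukey-maximal ultrafilter has $2^{\mathfrak c}$. Our second theorem provides monotone formulas.

A *tree* is a countable poset $T$ with a least element $o$, in which the predecessors of each node form a finite chain. Let $J$ be its set of leaves (maximal nodes), and let $T^+=T\setminus\{o\}$. For $z\in T$, $X\subseteq T^+$ and $Y\subseteq J$, put
$$L_z(X)=\{j\in J: j\ge z,\ (z,j]\subseteq X\},\qquad L(X)=L_o(X),$$
$$\widehat Y=\{z\in T^+:z\le j\text{ for some }j\in Y\}.$$
A *p-tree* is a pair $(T,\mathcal H)$ in which $\mathcal H$ is a nonmeager P-filter on $T^+$ and, for every $z\in T$, the sets $L_z(X)$ with $X\in\mathcal H$ form a base of an ultrafilter $\mathcal V_z$ on $J$. The tree may have infinite branches.

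Let $\mathbf P$ be the class of ultrafilters Tukey reducible to a nonmeager P-filter. It contains every Tukey predecessor of a Fubini iterate of p-points (Lemma 3.2).

**Theorem B.** *An ultrafilter $\mathcal V$ on $\omega$ belongs to $\mathbf P$ iff there is a p-tree $(T,\mathcal H)$ with leaf set $J\in\mathcal V$ such that $\mathcal B=\{L(X):X\in\mathcal H\}$ is a base of $\mathcal V$. In that case:*

1. *For every monotone $h:\mathcal V\to\mathcal P(\omega)$ there are $Y^*\in\mathcal B$ and a continuous monotone $H:\mathcal P(T^+)\to\mathcal P(\omega)$ such that*
$$h(Y)=H(\widehat Y)=\bigcup_m H(\widehat{Y\cap m})\qquad\text{for all }Y\in\mathcal B,\ Y\subseteq Y^*.$$
2. *$\mathcal B$ witnesses that $\mathcal V$ is basically generated.*
3. *$\mathcal V$ is a p-point or is isomorphic to a sum of nonprincipal ultrafilters over a p-point. In particular, every weak p-point in $\mathbf P$ is a p-point.*

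Part (1) gives the conclusion of [D, Theorem 4.4] under a hypothesis weaker than that of [D, Theorem 6.3]. Under CH it is strictly weaker (Section 7). Part (2) answers [DT, Question 25], which asks whether ultrafilters Tukey below a p-point are basically generated. It also answers the second half of [D, Problem 7.6].

**Theorem C.** *Every ultrafilter Tukey below a weakly basically generated ultrafilter is weakly basically generated.*

An ultrafilter is *scattered* [B] if every map from its base set to $2^\omega$ sends some member onto a scattered set.

**Theorem D.**

1. *The Fubini iterates of p-points are exactly the scattered members of $\mathbf P$.*
2. *Let $\mathcal U$ be a Fubini iterate of p-points, each of which is Rudin–Keisler above a selective ultrafilter. Then every ultrafilter Tukey below $\mathcal U$ is a Fubini iterate of p-points.*

Two questions remain open here: whether D(2) holds for arbitrary p-points, and whether Theorem C holds with "weakly" deleted.

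## 2. Coding: proofs of Theorems A and C

Suppose $\mathcal V$ is not a p-point. Fix $\pi:\omega\to\omega$ that is neither constant nor finite-to-one on any member of $\mathcal V$, and put $P_a=\pi^{-1}(a)$. Every $X\in\mathcal V$ has infinite intersection with infinitely many $P_a$. Otherwise, deleting finitely many fibres from $X$ would make $\pi$ finite-to-one on it.

Let $\Omega$ consist of the infinite $Y\subseteq\omega$ whose first two elements $y_0<y_1$ lie in distinct fibres $P_a,P_b$, with $Y\cap P_a$ infinite. Write $Y\cap P_a=\{y_0<m_0<m_1<\cdots\}$ and define
$$\Phi(Y)=\{i:Y\cap P_b\cap(m_i,m_{i+1})\ne\emptyset\}.$$
The map $\Phi:\Omega\to\mathcal P(\omega)$ is continuous, since $Y\cap[0,m_{i+1}]$ determines whether $i\in\Phi(Y)$.

For each $X\in\mathcal V$, fix $a\ne b$ and elements
$$y_0<y_1<m_0<e_0<m_1<e_1<\cdots$$
of $X$ with $y_0,m_i\in P_a$ and $y_1,e_i\in P_b$. For $A\subseteq\omega$ put
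$$X[A]=\{y_0,y_1\}\cup\{m_i:i\in\omega\}\cup\{e_i:i\in A\}\cup\{x\in X:x>y_1,\ \pi(x)\notin\{a,b\}\}.$$
The last set in this union belongs to $\mathcal V$, so the following is immediate.

**Lemma 2.1.** *We have $X[A]\in\mathcal V\cap\Omega$, $X[A]\subseteq X$ and $\Phi(X[A])=A$. The map $A\mapsto X[A]$ is monotone.*

**Proof of Theorem A.** For p-points, every monotone map is basic on a cofinal set, by Lemma 3.3 below with $\tau$ the identity. So suppose $\mathcal U$ is not a p-point, and use the notation above with $\mathcal V=\mathcal U$.

(1) Given $X\in\mathcal U$, the map $A\mapsto f(X[A])$ is a monotone self-map of the complete lattice $\mathcal P(\omega)$. By the Knaster–Tarski theorem it has a fixed point $A$. Then $Y=X[A]\subseteq X$ satisfies $f(Y)=A=\Phi(Y)$. Thus
$$\mathcal C=\{Y\in\mathcal U\cap\Omega:f(Y)=\Phi(Y)\}$$
is cofinal, and $f$ is continuous on it.

For finite generation, take $k_m=m$, and let $f_m(s)$ be the set of $i<m$ such that $i\in f(Y)$ for all $Y\in\mathcal C$ with $Y\cap m=s$. Continuity gives $f(Y)=\bigcup_m f_m(Y\cap m)$ on $\mathcal C$.

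(2) The map $X\mapsto\pi[X]$ is monotone and cofinal in $\pi(\mathcal U)$. Suppose it is basic on a cofinal $\mathcal C$, with levels $(k_m)$. Since $\pi$ is finite-to-one on $\{x:x<k_{\pi(x)+1}\}$, some $X\in\mathcal C$ is disjoint from that set. Let $n=\min\pi[X]$. Then $X\cap k_{n+1}=\emptyset$.

Choose $Y\in\mathcal C$ with $Y\subseteq X\setminus P_n$. The sets $X$ and $Y$ agree below $k_{n+1}$, but $n\in\pi[X]\setminus\pi[Y]$. This is a contradiction. ∎

**Remark 2.2.** Part (2) extends [D, Proposition 4.1] and shows that the conclusion "basic" in [D, Theorems 2.5 and 2.6] needs correction. If $\mathcal U$ is selective, then $\mathcal U\cdot\mathcal U\equiv_T\mathcal U$ [DT], but $\mathcal U\cdot\mathcal U$ is not a p-point. The gap is in Claim 2 of the proof of Theorem 2.5: the finite subcover yields a preimage of one of the chosen points $Y_i$, rather than of the given $Y$. The conclusion "continuous" is true, by part (1).

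Part (1) does not conflict with Raghavan's obstruction for Fubini products [RT, Theorem 10 and Corollary 11]. That obstruction concerns monotone maps continuous on the whole ultrafilter.

**Proof of Theorem C.** Let $\mathcal B$ witness that $\mathcal U$ is weakly basically generated, and let $f:\mathcal U\to\mathcal V$ be monotone and cofinal. P-points are basically generated [DT, Theorem 14], so assume $\mathcal V$ is not a p-point.

For $B\in\mathcal B$, let $Y_B=X[B]$ with $X=f(B)$. These sets form a base of $\mathcal V$. Suppose $Y_{B_n}\to Y_B$. Applying $\Phi$ gives $B_n\to B$. Pass to a subsequence such that $Z=\bigcap_nB_n\in\mathcal U$ and all $Y_{B_n}$ have the same first two elements $y_0<y_1$. Every $Y_{B_n}$ then contains
$$\{x\in f(Z):x>y_1,\ \pi(x)\notin\{\pi(y_0),\pi(y_1)\}\},$$
which belongs to $\mathcal V$. ∎

## 3. Nonmeager P-filters

A filter is a *P-filter* if it contains a pseudo-intersection of each of its countable subfamilies. By the Jalali-Naini–Talagrand theorem [T], a filter is nonmeager iff, for every sequence of pairwise disjoint finite sets, some member misses infinitely many of them. Lemmas 3.1 and 3.3 adapt the arguments of [DT, Theorems 14 and 20].

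**Lemma 3.1 (fusion).** *Let $\mathcal F$ be a nonmeager P-filter on $\omega$, let $M\subseteq\omega$ be infinite, and let $Z_n\in\mathcal F$ for $n\in M$. There are $X^*\in\mathcal F$ and an infinite $N\subseteq M$ such that $X^*\setminus n\subseteq Z_n$ for all $n\in N$.*

*Proof.* Take $Z\in\mathcal F$ with $Z\subseteq^*Z_n$ for all $n\in M$. Choose $m_0<m_1<\cdots$ in $M$ with $Z\setminus m_{k+1}\subseteq Z_{m_k}$. Take $X^*\subseteq Z$ in $\mathcal F$ missing infinitely many of the intervals $[m_k,m_{k+1})$, and let $N$ consist of their left endpoints. ∎

**Lemma 3.2.** *A countable product of nonmeager P-filters is a nonmeager P-filter. Every Fubini iterate of p-points is Tukey below a countable product of the p-points used to build it.*

*Proof.* View $\prod_i\mathcal F_i$ as the filter of sets $X\subseteq\omega\times\omega$ whose $i$-th column $X_i$ lies in $\mathcal F_i$ for every $i$. Given a decreasing sequence $(X^n)$ in the product, choose $X_i\subseteq X^i_i$ in $\mathcal F_i$ almost contained in every $X^n_i$. Then $X\subseteq^*X^n$ for all $n$.

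Given disjoint finite sets $F_n$, choose infinite sets $N_0\supseteq N_1\supseteq\cdots$ such that a member of $\mathcal F_i$ misses the $i$-th column of $F_n$ for all $n\in N_i$. If $N$ is an infinite pseudo-intersection of the $N_i$, the complement of $\bigcup_{n\in N}F_n$ lies in the product.

The last assertion follows by induction. If $f:\mathcal F\to\mathcal U$ and $f_i:\mathcal F_i\to\mathcal V_i$ are monotone and cofinal, then
$$(X,(X_i)_i)\mapsto\bigcup_{i\in f(X)}\{i\}\times f_i(X_i)$$
is monotone and cofinal in $\lim_{i\to\mathcal U}\mathcal V_i$. ∎

**Lemma 3.3.** *Let $\mathcal F$ be a nonmeager P-filter on $S$. Let $\tau:\mathcal P(S)\to\mathcal P(S)$ satisfy $\tau X\subseteq X$, $\tau\tau X=\tau X$ and $\tau(X\cap Y)=\tau X\cap\tau Y$. For every monotone $g:\tau[\mathcal F]\to\mathcal P(\omega)$ there are $X^*\in\mathcal F$ and a continuous monotone $G:\mathcal P(S)\to\mathcal P(\omega)$ such that $g(\tau X)=G(\tau X)$ for all $X\subseteq X^*$ in $\mathcal F$.*

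*Proof.* Assume $S=\omega$, and put $\Sigma_n=\{\tau X\cap n:X\in\mathcal F\}$. For $s\in\Sigma_n$, the family of $X\in\mathcal F$ with $\tau X\cap n=s$ is closed under finite intersections. Hence it has a member $X_{n,s}$ for which
$$g_n(s):=g(\tau X_{n,s})\cap n$$
is least under inclusion. If $s\subseteq s'$ are in $\Sigma_n$, then considering $X_{n,s}\cap X_{n,s'}$ shows $g_n(s)\subseteq g_n(s')$.

Apply Lemma 3.1 to $Z_n=\bigcap_sX_{n,s}$, obtaining $X^*$ and $N$. Let $X\subseteq X^*$ be in $\mathcal F$, let $n\in N$, and let $s=\tau X\cap n$. Then $\tau X\subseteq s\cup(X^*\setminus n)\subseteq X_{n,s}$, so $\tau X\subseteq\tau X_{n,s}$. By minimality, $g(\tau X)\cap n=g_n(s)$.

For each $m$, let $n$ be the least element of $N$ above $m$. Declare $m\in G(A)$ iff $m\in g_n(s)$ for some $s\in\Sigma_n$ with $s\subseteq A$. This $G$ is as required. ∎

## 4. The tree representation

If $\mathcal V$ is given by a p-tree as in Theorem B, then $X\mapsto L(X)$ witnesses $\mathcal V\le_T\mathcal H$. This section proves the converse.

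Fix a nonmeager P-filter $\mathcal F$ on $\omega$ and a monotone cofinal $f:\mathcal F\to\mathcal V$. Bars denote closure in $\beta\omega$, so $p\in\overline Y$ iff $Y\in p$. For finite $s\subseteq\omega$ put
$$K_s=\bigcap\{\overline{f(X)}:s\subseteq X\in\mathcal F\}.$$
These closed sets increase with $s$, and $K_\emptyset=\{\mathcal V\}$. The intersection is directed, so compactness gives:

$(\ast)$ *If $O\supseteq K_s$ is open, then $\overline{f(X)}\subseteq O$ for some $X\in\mathcal F$ containing $s$.*

### Step 1: the sets $K_s$ can be made finite

**Lemma 4.1.** *For any $p_0,p_1,\ldots\in\beta\omega$ there are $X^*\in\mathcal F$ and $M_i\in p_i$ such that, for all $i$ and all $X\subseteq X^*$ in $\mathcal F$,*
$$f(X)\cap M_i\ne\emptyset\ \Longrightarrow\ f(X)\in p_i.$$

*Proof.* Apply Lemma 3.3, with $\tau$ the identity, to $g(X)=\{i:f(X)\in p_i\}$. We obtain $X^*$ and numbers $n(i)$ such that, for $X\subseteq X^*$ in $\mathcal F$, whether $f(X)\in p_i$ depends only on $X\cap n(i)$.

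For such $X$, let $X^{(i)}=(X\cap n(i))\cup(X^*\setminus n(i))$, a superset of $X$. For fixed $i$ there are finitely many sets $X^{(i)}$. Let $M_i$ be the complement of the union of those $f(X^{(i)})$ that are not in $p_i$. Then $M_i\in p_i$. If $f(X)\notin p_i$, then $f(X^{(i)})\notin p_i$, so $f(X)\cap M_i=\emptyset$. ∎

The next lemma is a $\beta\omega$-analogue of [RT, Lemma 8], which concerns the principal points of $K_s$.

**Lemma 4.2.** *There is $X_0\in\mathcal F$ such that $K_s$ is finite for every finite $s\subseteq X_0$.*

*Proof.* Suppose not, and list as $s_0,s_1,\ldots$ the sets $s$ with $K_s$ infinite. Every member of $\mathcal F$ contains some $s_i$. Infinite closed subsets of $\beta\omega$ have cardinality $2^{\mathfrak c}$. So for each $i$ we can choose distinct points $p_i^\xi\in K_{s_i}$ for $\xi<\mathfrak c^+$.

Apply Lemma 4.1 to each sequence $(p_i^\xi)_i$. There are only $\mathfrak c$ possible outcomes, so two of the sequences, say $(p_i)$ and $(q_i)$, yield the same $X^*$ and $(M_i)$. Choose $B_i\in p_i\setminus q_i$ and put
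$$B=\bigcup_i\Big((B_i\cap M_i)\setminus\bigcup_{l<i}M_l\Big).$$

Let $X\subseteq X^*$ be in $\mathcal F$. Since $X$ contains some $s_i$, the set $f(X)$ belongs to some $p_i$ and so meets $M_i$. Now take the least $i$ for which $f(X)$ meets $M_i$. Then $f(X)\cap M_i$ belongs to both $p_i$ and $q_i$, so it meets both $B_i$ and its complement. On $f(X)\cap M_i$, the sets $B$ and $B_i$ agree. Hence $f(X)$ meets both $B$ and $\omega\setminus B$.

This is impossible, because these sets $f(X)$ form a base of an ultrafilter. ∎

Replace $f$ by $X\mapsto f(X\cap X_0)$. This replaces $K_s$ by $K_{s\cap X_0}$, so from now on **every $K_s$ is finite**.

### Step 2: the tree

Let $D_n=K_{\{0,\ldots,n-1\}}\cup\{0,\ldots,n-1\}\subseteq\beta\omega$. We construct continuous retractions $r_n:\beta\omega\to D_n$ such that $r_n\circ r_m=r_{\min(n,m)}$ and $r_n^{-1}(j)=\{j\}$ for $j\in D_n\cap\omega$.

Let $r_0$ be constant with value $\mathcal V$. Given $r_n$, choose pairwise disjoint clopen sets $O_w$ for $w\in D_{n+1}\setminus D_n$. We require that $O_w\cap D_{n+1}=\{w\}$, that $r_n$ is constant on $O_w$, and that $O_w=\{w\}$ when $w\in\omega$. Let $r_{n+1}$ take the value $w$ on $O_w$ and agree with $r_n$ elsewhere.

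For $s\subseteq n$, the set $r_n^{-1}[K_s]$ is an open neighbourhood of $K_s$. By $(\ast)$, choose $X_{n,s}\supseteq s$ in $\mathcal F$ with $r_n[\overline{f(X_{n,s})}]\subseteq K_s$. Apply Lemma 3.1 to $Z_n=\bigcap_{s\subseteq n}X_{n,s}$, obtaining $X^*$ and $N=\{n_0<n_1<\cdots\}$. By intersecting $X^*$ with $Z_0$, we may assume $n_0=0$.

Put $\rho_k=r_{n_k}$. If $X\subseteq X^*$ is in $\mathcal F$, then $X\subseteq X_{n_k,X\cap n_k}$. Therefore
$$\rho_k[\overline{f(X)}]\subseteq K_{X\cap n_k}\subseteq\overline{f(X)}.\tag{1}$$

Define
$$J=f(X^*),\qquad T_k=K_{X^*\cap n_k},\qquad T=\bigcup_kT_k.$$
By (1), $\rho_k$ retracts $\overline J$ onto the finite set $T_k$. Each $j\in J$ is fixed by $\rho_k$ for large $k$, so $T\cap\omega=J$.

For $z\in T$, let $k(z)$ be the least $k$ with $z\in T_k$. Define $z\le w$ iff $z=\rho_k(w)$ for some $k$, or equivalently iff $z=\rho_{k(z)}(w)$. The identities $\rho_k\circ\rho_l=\rho_{\min(k,l)}$ show that $T$ is a tree with root $o=\mathcal V$, and that $z<w$ implies $k(z)<k(w)$.

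Let $C_w=\{j\in J:j\ge w\}$. Its closure is the clopen set $\overline J\cap\rho_{k(w)}^{-1}(w)$. Nodes of $T$ are ultrafilters on $\omega$, so this says
$$C_w\in z\iff w\le z\qquad(w,z\in T).\tag{2}$$
In particular $C_z\ne\emptyset$, so nodes outside $J$ are not leaves. Nodes in $J$ are leaves, because their fibres are singletons. Thus $J$ is the set of leaves.

For later use, let $X\subseteq X^*$ be in $\mathcal F$. Then
$$z\in T^+\cap\overline{f(X)}\ \Longrightarrow\ X\cap[n_{k(z)-1},n_{k(z)})\ne\emptyset.\tag{3}$$
Otherwise, with $k=k(z)$, (1) would give $z\in K_{X\cap n_k}=K_{X\cap n_{k-1}}\subseteq T_{k-1}$.

### Step 3: the filter

For $E\subseteq T^+$, let $A_k(E)=\bigcup\{C_w:w\in E\setminus T_k\}$. Put
$$\mathcal E=\{E\subseteq T^+:A_k(E)\notin z\text{ for all }k\text{ and all }z\in T_k\}.$$
This is an ideal. It contains the finite sets by (2), and it is proper because $A_0(T^+)=J\in\mathcal V$. Let $\mathcal H$ be its dual filter.

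**Lemma 4.3.** *$\mathcal H$ is a nonmeager P-filter.*

*Proof.* Given $E_i\in\mathcal E$ for $i\in\omega$, we find an infinite $I$ such that
$$E=\bigcup_{i\in I}(E_i\setminus T_i)\in\mathcal E.$$
This suffices. Applied to an increasing sequence, it gives the P-property. Applied to a subsequence $(E_i)$ of a given sequence of disjoint finite sets, chosen with $E_i\cap T_i=\emptyset$, it gives nonmeagerness.

By $(\ast)$, choose $W_i\supseteq X^*\cap n_i$ in $\mathcal F$ with $f(W_i)\cap A_i(E_i)=\emptyset$. Lemma 3.1 gives $W\subseteq X^*$ in $\mathcal F$ and an infinite $I$ with $W\setminus n_i\subseteq W_i$ for $i\in I$.

Fix $k$ and $z\in T_k$, and let $W'=W\cup(X^*\cap n_k)$. Then $f(W')\in z$, and $W'\subseteq W_i$ for all $i\in I$ with $i\ge k$. Hence $\bigcup_{i\in I,\,i\ge k}A_i(E_i)\notin z$. Since
$$A_k(E)\subseteq\bigcup_{i<k}A_k(E_i)\ \cup\bigcup_{i\in I,\,i\ge k}A_i(E_i),$$
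we get $A_k(E)\notin z$. ∎

**Lemma 4.4.** *For every $z\in T$, the sets $L_z(T^+\setminus E)$ with $E\in\mathcal E$ form a base of the ultrafilter $z$.*

*Proof.* Let $k=k(z)$. For $E\in\mathcal E$ we have $L_z(T^+\setminus E)=C_z\setminus A_k(E)\in z$.

Conversely, let $Y\in z$. Since $T_k\cap\overline{C_z}=\{z\}$, the open set $\overline Y\cup(\beta\omega\setminus\overline{C_z})$ contains $T_k$. By $(\ast)$ there is $X\in\mathcal F$ with
$$X^*\cap n_k\subseteq X\subseteq X^*\quad\text{and}\quad f(X)\cap C_z\subseteq Y.$$
By (1), the set $S=T\cap\overline{f(X)}$ is downward closed and contains $z$. Let $E$ be the antichain of minimal nodes of $T\setminus S$. Then
$$L_z(T^+\setminus E)\subseteq S\cap C_z=f(X)\cap C_z\subseteq Y.$$

It remains to check that $E\in\mathcal E$. Let $u\in T_l$. If $u\in S$, then $f(X)$ belongs to $u$ and is disjoint from $A_l(E)$. If $u\notin S$, there is $w\le u$ with $w\in E\cap T_l$. Then $C_w$ belongs to $u$ and is disjoint from $A_l(E)$. ∎

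Thus $(T,\mathcal H)$ is a p-tree, and the sets $L(X)$ with $X\in\mathcal H$ form a base of $o=\mathcal V$. This proves the equivalence in Theorem B.

## 5. The remaining assertions of Theorem B

Let $(T,\mathcal H)$ be any p-tree representing $\mathcal V$. Put
$$\tau X=\{z\in T^+:(o,z]\subseteq X\}.$$
This operator satisfies the hypotheses of Lemma 3.3, and $L(X)=\tau X\cap J$. If $X\in\mathcal H$ and $z\in\tau X$, then $\emptyset\ne L_z(X)\subseteq L(X)$. Hence
$$\tau X=\widehat{L(X)}\qquad(X\in\mathcal H).\tag{4}$$
Also $L(X\cap X')=L(X)\cap L(X')$, so $\mathcal B$ is closed under finite intersections.

**Proof of B(1).** Apply Lemma 3.3 to $g(A)=h(A\cap J)$, obtaining $X^*$ and a continuous monotone $H$. Put $Y^*=L(X^*)$. Every $Y\subseteq Y^*$ in $\mathcal B$ equals $L(X)$ for some $X\subseteq X^*$ in $\mathcal H$. So (4) gives $h(Y)=H(\widehat Y)$. The second equality follows from continuity and monotonicity of $H$. ∎

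**Proof of B(2).** Enumerate $T^+$, and let $F_n$ consist of its first $n$ elements. Suppose $L(X_i)\to L(X)$, where $X_i,X\in\mathcal H$. By (4), each node of $\tau X$ belongs to $\tau X_i$ for all large $i$. Choose $i(0)<i(1)<\cdots$ with $\tau X\cap F_n\subseteq X_{i(n)}$.

Lemma 3.1 gives $X^*\in\mathcal H$ and an infinite $N$ with $X^*\setminus F_n\subseteq X_{i(n)}$ for $n\in N$. For these $n$,
$$\tau(X\cap X^*)\subseteq(\tau X\cap F_n)\cup(X^*\setminus F_n)\subseteq X_{i(n)}.$$
So $\bigcap_{n\in N}L(X_{i(n)})$ contains $L(X\cap X^*)\in\mathcal V$. ∎

Part B(3) is the case $z=o$ of the next lemma. Its two alternatives correspond to whether or not almost all children of $o$ are leaves.

**Lemma 5.1.** *Let $z$ be a non-leaf with set of children $S_z$. Then $\mathcal U_z=\{X\cap S_z:X\in\mathcal H\}$ is a p-point, and $\mathcal V_z$ is the sum over $\mathcal U_z$ of the disjointly supported ultrafilters $\mathcal V_w$, $w\in S_z$.*

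*Proof.* For $X\in\mathcal H$,
$$L_z(X)=\bigcup_{w\in X\cap S_z}L_w(X)\tag{5}$$
is a nonempty disjoint union of nonempty sets. Thus $\mathcal U_z$ is a proper filter.

Given $B\subseteq S_z$, some $L_z(X)$ is contained in, or disjoint from, the set of leaves at or above members of $B$. By (5), $X\cap S_z$ is then contained in, or disjoint from, $B$. So $\mathcal U_z$ is an ultrafilter. It inherits the cofinite sets and the P-property from $\mathcal H$.

Finally, (5) shows that $\mathcal V_z$ is contained in the sum. Both are ultrafilters, so they are equal. ∎

## 6. Proof of Theorem D

In a p-tree, call $z$ *bad* if it is not a leaf and $\mathcal V_z$ is not a Fubini iterate of p-points. By Lemma 5.1, $\mathcal U_z$-almost all children of a bad node $z$ are bad.

When the root is bad, let $T'$ be the set of $z$ such that every node $\le z$ is bad. For a leaf $j$, let $b(j)$ be the last node of $T'$ below $j$.

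**Proof of D(1).** Fubini iterates of p-points lie in $\mathbf P$ by Lemma 3.2. Their scatteredness is standard (cf. [B]). Indeed, we show by induction that every map $g$ into $2^\omega$ sends some member onto a set with countable closure.

For a p-point, $g$ converges along some member. For $\lim_{n\to\mathcal U}\mathcal V_n$, choose $Y_n\in\mathcal V_n$ such that $g[\{n\}\times Y_n]$ has countable closure and diameter at most $2^{-n}$. Pick $x_n$ in this image, and take $A\in\mathcal U$ along which $(x_n)$ converges. Then $\bigcup_{n\in A}\{n\}\times Y_n$ works.

Conversely, let $\mathcal V\in\mathbf P$ be represented by a p-tree whose root is bad. Identify each node $z$ with $\{w:w\le z\}$ in the Cantor space $\mathcal P(T)$. Let $X\in\mathcal H$ and $z\in b[L(X)]$.

Infinitely many children $w$ of $z$ lie in $T'\cap X$. For each of them choose $j_w\in L_w(X)\subseteq L(X)$. Then $b(j_w)\ge w$, so the points $b(j_w)$ differ from $z$ and converge to $z$. Thus the nonempty set $b[L(X)]$ has no isolated points. This holds for every $X\in\mathcal H$, so $\mathcal V$ is not scattered. ∎

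**Proof of D(2).** Let $\mathcal V\le_T\mathcal U$. By Lemma 3.2, $\mathcal V\le_T\mathcal F=\prod_i\mathcal U_i$, where each $\mathcal U_i$ is a p-point with a selective image $\mathcal W_i=\pi_i(\mathcal U_i)$. We may take each $\pi_i$ finite-to-one. After composing with permutations, any two $\mathcal W_i$ are equal or nonisomorphic. The map $\pi(i,x)=\max(i,\pi_i(x))$ is finite-to-one, and $\pi^{-1}[R]\in\mathcal F$ whenever $R\in\bigcap_i\mathcal W_i$.

*Claim. For every $d:\omega\to\omega$ there is $R\in\bigcap_i\mathcal W_i$ such that $a'>d(a)$ whenever $a<a'$ are in $R$.*

Partition $\omega$ into consecutive finite intervals, with index map $\iota$, so that $\iota(a')\ge\iota(a)+2$ implies $a'>d(a)$. Discard repetitions among the $\mathcal W_i$. The ultrafilters $\iota(\mathcal W_i)$ and $(\iota+1)(\mathcal W_i)$ are isomorphic to $\mathcal W_i$, and parity distinguishes them from each other. So they form a countable family of distinct p-points.

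Each of these p-points has a member belonging to none of the others, by the P-property. Hence they have pairwise disjoint members. Choose $R_i\in\mathcal W_i$ on which $\iota$ is injective, so that all the sets $\iota[R_i]$ and $\iota[R_i]+1$ are pairwise disjoint. Then $R=\bigcup_iR_i$ proves the claim.

Identify the base set of $\mathcal F$ with $\omega$, and run the construction of Section 4. In Step 2, remove from $Z_n$ the finitely many $y$ with $\pi(y)\le\pi(x)$ for some $x<n$. Then
$$x<n_k\le y\ \text{ and }\ y\in X^*\ \Longrightarrow\ \pi(x)<\pi(y).\tag{6}$$

Suppose the root is bad. Let $E_k$ be the set of nodes outside $T'$ whose parent lies in $T'\cap T_k$. It is a finite union of $\mathcal U_z$-null sets, so $E_k\in\mathcal E$. By $(\ast)$, choose $W_k\supseteq X^*\cap n_k$ in $\mathcal F$ with $f(W_k)\cap A_k(E_k)=\emptyset$.

Let $X'\subseteq X^*\cap W_0$ be a pseudo-intersection of the $W_k$ in $\mathcal F$. Since $\pi$ is finite-to-one, there is $d$ such that $d(\pi(x))\ge\pi(y)$ whenever $k\ge1$, $x\in[n_{k-1},n_k)$ and $y\in X'\setminus W_k$. Take $R$ from the claim, and put $X=X'\cap\pi^{-1}[R]\in\mathcal F$. By (6), $X\subseteq W_k$ whenever $X$ meets $[n_{k-1},n_k)$. Also $X\subseteq W_0$.

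Take $j\in f(X)$, and let $z=b(j)$ and $k=k(z)$. By (1), $z\in\overline{f(X)}$. By (3), either $k=0$ or $X$ meets $[n_{k-1},n_k)$. Hence $X\subseteq W_k$, and so $j\in f(W_k)$. But the child of $z$ on the path to $j$ lies in $E_k\setminus T_k$, so $j\in A_k(E_k)$. This contradicts the choice of $W_k$. ∎

## 7. Consistently, $\mathbf P$ is strictly larger than Dobrinen's class

**Proposition 7.1 (CH).** *Some $\mathcal V\in\mathbf P$ is not Tukey below any Fubini iterate of p-points.*

*Proof.* Form $T$ from $\omega^{<\omega}$ by attaching one new leaf immediately above each node. Let $J$ be the set of these leaves. A *path from $z$* is a set $(z,j]$ with $z<j\in J$. Call $X\subseteq T^+$ *rich* if, for every non-leaf $z$ and every finite $F$, the set $X\setminus F$ contains a path from $z$. The set $T^+$ is rich.

*(i) Given rich sets $X_0\supseteq^*X_1\supseteq^*\cdots$ and a partition of $T^+$ into finite pieces, there is a rich pseudo-intersection that misses infinitely many pieces and has at most one leaf in each piece.*

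List the non-leaves as $(z_n)$, each infinitely often. At stage $n$, choose a path from $z_n$ inside $X_0\cap\dots\cap X_n$ that avoids all pieces previously met or reserved. Then reserve an unused piece. The union of the chosen paths works.

*(ii) If $X$ is rich, every $c:J\to2$ extends to $T$ so that $X_c=\{w\in X:c(w)=c(w^-)\}$ is rich, where $w^-$ is the parent of $w$.*

Let $J_0$ be the set of leaves of colour $0$, and let $R_0=\omega^{<\omega}$. Let $R_{\alpha+1}$ consist of those $z\in R_\alpha$ such that, for every finite $F$, there is a path from $z$ inside $(X\setminus F)\cap(R_\alpha\cup J_0)$. Take intersections at limits. Colour the nodes of the final set $R_\infty$ with $0$ and the other non-leaves with $1$. Nodes in $R_\infty$ have the required paths of colour $0$.

For $z\in R_\alpha\setminus R_{\alpha+1}$ and finite $F$, we find a path of colour $1$ from $z$ inside $X\setminus F$, by induction on $\alpha$. Enlarge $F$ so that it witnesses $z\notin R_{\alpha+1}$. Take any path $(z,j]\subseteq X\setminus F$, and let $w$ be its first node outside $R_\alpha$.

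No $u\in(z,w)$ lies in $R_{\alpha+1}$, since appending a suitable path from $u$ to $(z,u]$ would contradict the choice of $F$. So these nodes have colour $1$. If $w=j$, then $c(j)=1$ by the choice of $F$. Otherwise $w$ was removed at an earlier stage. Then $c(w)=1$, and we continue from $w$ by the induction hypothesis. This proves (ii).

Using CH, build a $\subseteq^*$-decreasing $\omega_1$-sequence of rich sets that treats every partition by (i) and every colouring by (ii). With the cofinite sets, it generates a nonmeager P-filter $\mathcal H$ of rich sets. Each $L_z(X_c)$ is monochromatic with colour $c(z)$, so $(T,\mathcal H)$ is a p-tree. Thus $\mathcal V=\mathcal V_o\in\mathbf P$. By (i), $\mathcal V$ is a q-point.

Suppose $\mathcal V\le_T\mathcal F=\prod_i\mathcal U_i$, with each $\mathcal U_i$ a p-point. We argue as in [RT, Theorem 10]. Apply Section 4 to this reduction. By (3), there are a monotone cofinal $f$, a set $X^*\in\mathcal F$, and finite-to-one maps $\kappa$ on $f(X^*)$ and $\iota$ on the base set of $\mathcal F$, such that
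$$\kappa[f(X)]\subseteq\iota[X]\qquad\text{for all }X\subseteq X^*\text{ in }\mathcal F.$$
Take $Y_0\subseteq f(X^*)$ in $\mathcal V$ on which $\kappa$ is injective. Choose a finite-to-one map $\sigma$ from the base set of $\mathcal F$ to $J$ such that $\sigma(x)=j$ whenever $j\in Y_0$ and $\iota(x)=\kappa(j)$. Then $\sigma[X]\supseteq f(X\cap X^*)\cap Y_0\in\mathcal V$ for every $X\in\mathcal F$. Viewing $\mathcal U_i$ on the $i$-th column, the p-points $q_i=\sigma(\mathcal U_i)$ therefore satisfy $\bigcap_iq_i\subseteq\mathcal V$.

Return to the tree $T$ built above. For each non-leaf $z$, Lemma 5.1 shows that $\mathcal V_z$ is a sum of nonprincipal ultrafilters, so it is not a p-point. By the P-property of $q_i$, there is $B_i\in q_i$ belonging to none of these $\mathcal V_z$.

For $c$ the characteristic function of $B_i$, the extension chosen in (ii) must then be $0$ on all non-leaves. Hence $X_c\cap B_i=\emptyset$. Since $\mathcal H$ is a P-filter, some $X\in\mathcal H$ has finite intersection with every $B_i$. As $L(X)\subseteq X$, we get
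$$J\setminus L(X)\in\bigcap_iq_i\subseteq\mathcal V,$$
which contradicts $L(X)\in\mathcal V$. Lemma 3.2 completes the proof. ∎
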